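\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Tmin}{\Theta_{\min}}
\newcommand{\Tmax}{\Theta_{\max}}

\begin{document}

\title{An Elementary Proof of the Extreme Laws\\ of Random Angles on Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the limit laws of Cai, Fan and Jiang (2013) for the smallest and largest angles among $n$ independent uniform unit vectors in $\mathbb{R}^p$, with $p$ fixed or growing at any rate. A recursion in the number of points replaces the Chen--Stein method, and one computation replaces the separate analyses of the three growth regimes. The argument corrects a constant in the exponential regime. It also gives the limit law of the sum of the two extreme angles in growing dimension, which those authors left open.
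\end{abstract}

\section{Introduction}

The closest pair in a random sample is a classical object in geometric probability. Silverman and Brown (1978) studied it through a Poisson limit theorem for $U$-statistics. On a sphere of fixed dimension, Mayer and Molchanov (2006) treated the diameter of the sample and Lao and Mayer (2008) the smallest spherical distance. Cai, Fan and Jiang (2013), cited below as CFJ, found the laws of the extreme angles in both fixed and growing dimension. Their results are used in the study of separation of random point sets (Brauchart et al., 2015) and in testing uniformity (Pham, 2026).

Let $\bX_1,\dots,\bX_n$ be independent and uniform on the unit sphere $\mathbb{S}^{p-1}$, $p\ge2$. Write $\Theta_{ij}\in[0,\pi]$ for the angle between $\bX_i$ and $\bX_j$, and set
\[
\Tmin=\min_{i<j}\Theta_{ij},\qquad \Tmax=\max_{i<j}\Theta_{ij},\qquad d=p-1,\qquad m=\binom n2 .
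\]
In spherical coordinates one sees that the angle between $\bX_1$ and \emph{any fixed} unit vector has distribution function
\begin{equation}\label{H}
H(\theta)=2dK_p\int_0^\theta\sin^{d-1}t\,dt,\qquad
K_p=\frac{1}{4\sqrt\pi}\,\frac{\Gamma(\frac p2)}{\Gamma(\frac{p+1}2)} .
\end{equation}
This law is symmetric about $\pi/2$. Since $\Gamma(x+\frac12)\sim\sqrt x\,\Gamma(x)$, we also have
\begin{equation}\label{K}
K_p\sim(8\pi d)^{-1/2}\qquad\text{as }p\to\infty .
\end{equation}

The main result of CFJ is the family of extreme laws in their Theorems 2, 3 and 5--7. Their proof invokes the Chen--Stein theorem of Arratia, Goldstein and Gordon (1989). For growing $p$ it then adapts three proofs from Cai and Jiang (2012), according as $(\log n)/p$ tends to zero, to a positive constant or to infinity.

The present paper derives all of these laws from \eqref{H} and \eqref{K}, with no Poisson approximation theorem. We add the points one at a time, as in the birthday problem, and estimate the area of a cap by differentiating $\sin^d t/\cos t$. One choice of threshold then covers every sequence $p\to\infty$. The closest precedents are the work of Perkins (2016) on hard spheres and of Zhang (2017) on independent inner products. For completeness we include the two empirical laws, so that all seven theorems of CFJ are proved here. One constant in their Theorem 6 has to be changed; see Remark \ref{correction}.

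Sections \ref{fixed} and \ref{growing} state the results for fixed and growing dimension. Section \ref{appl} records a consequence for testing. Section \ref{disc} compares the argument with earlier work, and Section \ref{proofs} contains the proofs.

\section{When The Dimension Is Fixed}\label{fixed}

Here $p\ge2$ is fixed and $n\to\infty$. The first statement is Theorem 1 of CFJ, and the second combines their Theorems 2 and 3.

\begin{theorem}[Empirical Law, Fixed $p$]\label{emp1}
Almost surely, $m^{-1}\sum_{i<j}\delta_{\Theta_{ij}}$ converges weakly to the law with distribution function $H$.
\end{theorem}

\begin{theorem}[Extreme Law, Fixed $p$]\label{ext1}
The vector $n^{2/(p-1)}(\Tmin,\,\pi-\Tmax)$ converges weakly to $(X,Y)$, where $X$ and $Y$ are independent with common distribution function
\[
1-\exp(-K_px^{p-1}),\qquad x\ge0 .
\]
In particular, $n^{2/(p-1)}(\Tmin+\Tmax-\pi)$ converges weakly to $X-Y$.
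\end{theorem}

\section{When The Dimension Grows}\label{growing}

Throughout this section, as in Section 3 of CFJ, $p=p_n\to\infty$ as $n\to\infty$. We start with their Theorem 4.

\begin{theorem}[Empirical Law, Growing $p$]\label{emp2}
Almost surely, $m^{-1}\sum_{i<j}\delta_{\sqrt{p-2}\,(\pi/2-\Theta_{ij})}$ converges weakly to $N(0,1)$.
\end{theorem}

The extreme law can also be stated without any condition on the rate of growth. Put
\[
w=d\,(1-n^{-4/d}),\qquad
T_n(\theta)=2p\log\sin\theta+\frac{4p}{p-1}\log n-\log w .
\]

\begin{theorem}[Extreme Law, Growing $p$]\label{ext2}
For every sequence $p=p_n\to\infty$, the following hold.
\begin{itemize}
\item[\rm(i)] Both $\Tmin$ and $\pi-\Tmax$ equal $\arcsin(n^{-2/d})+o_P(1)$.
\item[\rm(ii)] The vector $(T_n(\Tmin),T_n(\Tmax))$ converges weakly to a pair of independent variables with common distribution function
\[
G(y)=1-\exp\Big(-\frac{e^{y/2}}{\sqrt{8\pi}}\Big),\qquad y\in\mathbb{R}.
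\]
\end{itemize}
\end{theorem}

Theorems 5--7 of CFJ correspond to three ways of simplifying $w$. Let
\[
S_n(\theta)=2p\log\sin\theta+4\log n-\log\log n .
\]
In the next two corollaries $\Theta$ denotes either $\Tmin$ or $\pi-\Tmax$. Note that $\sin\theta$ and $\cos^2\theta$ take the same values at $\pi-\Tmax$ as at $\Tmax$.

\begin{coro}[The Three Regimes]\label{regimes}\leavevmode
\begin{itemize}
\item[\rm(i)] If $(\log n)/p\to0$, then $\Theta\to\pi/2$ in probability, and $S_n(\Theta)$ has limiting distribution function $1-\exp\{-e^{y/2}/(4\sqrt{2\pi})\}$.
\item[\rm(ii)] If $(\log n)/p\to\beta\in(0,\infty)$, then $\Theta\to\arccos\sqrt{1-e^{-4\beta}}$ in probability, and $S_n(\Theta)$ has limiting distribution function
\begin{equation}\label{expo}
1-\exp\{-K(\beta)e^{(y+4\beta)/2}\},\qquad
K(\beta)=\Big(\frac{\beta}{8\pi(1-e^{-4\beta})}\Big)^{1/2}.
\end{equation}
\item[\rm(iii)] If $(\log n)/p\to\infty$, then $\Theta\to0$ in probability, and $2p\log\sin\Theta+\frac{4p}{p-1}\log n-\log p$ has limiting distribution function $G$.
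\end{itemize}
\end{coro}

Corollary 3.1 of CFJ follows in turn.

\begin{coro}\label{cosine}
If $(\log n)/\sqrt p\to\alpha\in[0,\infty)$, then $p\cos^2\Theta-4\log n+\log\log n$ has limiting distribution function $\exp\{-e^{-(y+8\alpha^2)/2}/(4\sqrt{2\pi})\}$.
\end{coro}

CFJ left the limit law of $\Tmin+\Tmax$ in growing dimension for future work. It can be read off from the joint convergence in Theorem \ref{ext2}.

\begin{coro}[Sum of the Extreme Angles]\label{sum}
For every sequence $p=p_n\to\infty$, the variable $p\sqrt{n^{4/d}-1}\,(\Tmin+\Tmax-\pi)$ has the logistic limiting distribution function $1/(1+e^{-z})$, $z\in\mathbb{R}$.
\end{coro}

\begin{remark}\label{correction}
Theorem 6 of CFJ, as printed in arXiv:1306.0256, has $y+8\beta$ where \eqref{expo} has $y+4\beta$. The union bound already rules out the printed formula. Indeed, let $\theta_n\in(0,\pi/2)$ solve $S_n(\theta_n)=y$. Then $n^2\sin^p\theta_n=e^{y/2}\sqrt{\log n}$ and $\sin\theta_n\to e^{-2\beta}$. By \eqref{K} and the first inequality in \eqref{cap} below,
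\[
P(S_n(\Tmin)\le y)\le(m+1)H(\theta_n)\le\frac{K_pn^2\sin^p\theta_n}{\sin\theta_n\cos\theta_n}
\longrightarrow K(\beta)e^{(y+4\beta)/2}.
\]
As $y\to-\infty$, the printed distribution function is asymptotic to $e^{2\beta}$ times this upper bound, a contradiction. The printed formula becomes correct if $2p$ is replaced by $2(p+1)$ in $S_n$, since this shifts $S_n(\Theta)$ by $-4\beta+o_P(1)$.
\end{remark}

\section{An Application to Statistics}\label{appl}

The packing test of CFJ rejects uniformity when $\Tmin$ is small. It can be calibrated without choosing a regime. Given a significance level $\alpha$ with $\lambda=-\log(1-\alpha)\le m$, reject when $mH(\Tmin)\le\lambda$. Lemma \ref{birthday} below, applied to $B=\{\theta:H(\theta)\le\lambda/m\}$, shows that in every dimension the size of this test differs from $\alpha$ by at most
\[
\frac{2n\lambda^2}{3(n-1)^2}.
\]
For $n=50$ and $\alpha=0.05$ this is less than $4\times10^{-5}$.

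\section{Discussions}\label{disc}

\subsection{Connections to Poisson Approximation and Hard Spheres}

Lao and Mayer (2008), CFJ and Pham (2026) all pass through a general Poisson approximation theorem. Such theorems describe the whole distribution of the number of close pairs, and the Chen--Stein bound gives an error of the same order as Lemma \ref{birthday}. The extreme laws need only the probability that this number is zero. The gain here is that this probability has a direct proof of a few lines.

Adding points one at a time is the standard treatment of the birthday problem. Perkins (2016) combined it with second-order inclusion--exclusion for hard spheres on a torus, and Lemma \ref{birthday} uses the same two ideas. His goal is the exact upper bound $(1-q)^m$ for the probability of no close pair, where $q$ is the probability that a given pair is close. For this he conditions on the absence of earlier close pairs, estimates a ratio of conditional probabilities, and bounds the probability of a triangle from below, under a density restriction that depends on the dimension. We allow an additive error, so the earlier constraints can simply be dropped from the second-order term. None of those three steps is then needed, and the bound holds for every dimension and every set of angles.

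\subsection{Connections to Estimates for Spherical Caps}

Approximating the area of a cap by a multiple of $\sin^d\theta/\cos\theta$ is classical; see Shannon (1959). Our proof of \eqref{cap} imitates the usual proof of the Mills ratio bounds for the normal tail.

The idea of one normalization for all regimes is due to Zhang (2017). He treated the largest absolute inner product between one vector and $N$ independent uniform vectors, with constants built from $1-N^{-2/d}$. Our $w/d$ is this quantity at $N=n^2$. The inner products in his problem are mutually independent, whereas the $\Theta_{ij}$ are not.

\section{Proofs}\label{proofs}

\subsection{Technical Results}

\begin{lemma}\label{birthday}
Let $n,p\ge2$, let $B\subset[0,\pi]$ be a Borel set, and put $q=P(\Theta_{12}\in B)$. Then
\[
\big|P(\Theta_{ij}\notin B\text{ for all }i<j\le n)-e^{-mq}\big|\le n^3q^2/6 .
\]
\end{lemma}

\begin{proof}
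Let $A_k$ be the event that $\Theta_{ij}\notin B$ for all $i<j\le k$, and let $a_k=P(A_k)$, so $a_1=1$. Let $N$ count the indices $i\le k$ with $\Theta_{i,k+1}\in B$. Then $A_{k+1}=A_k\cap\{N=0\}$.

We use \eqref{H} twice. Conditioning on $\bX_1,\dots,\bX_k$ gives $E(N\mathbf 1_{A_k})=kq\,a_k$. Conditioning on $\bX_{k+1}$ shows that $N$ is binomial with parameters $k$ and $q$, so $E\binom N2=\binom k2q^2$. Now
\[
0\le\mathbf 1_{A_k}\big(\mathbf 1_{\{N=0\}}-1+N\big)\le\binom N2 ,
\]
and taking expectations gives
\[
0\le a_{k+1}-(1-kq)a_k\le k^2q^2/2 .
\]
The same two bounds hold with $e^{-kq}a_k$ in place of $a_{k+1}$, because $0\le e^{-x}-(1-x)\le x^2/2$ for $x\ge0$. Hence $|a_{k+1}-e^{-kq}a_k|\le k^2q^2/2$, and so
\[
\big|a_{k+1}-e^{-\binom{k+1}2q}\big|\le\big|a_k-e^{-\binom k2q}\big|+k^2q^2/2 .
\]
Summing over $1\le k<n$ finishes the proof.
\end{proof}

Let $p=p_n\ge2$ be any sequence, possibly constant. We say that thresholds $\theta_n\in(0,\pi/2)$, defined for large $n$, have \emph{intensity} $\lambda\in(0,\infty)$ if
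\[
K_pn^2\,\frac{\sin^d\theta_n}{\cos\theta_n}\to\lambda
\qquad\text{and}\qquad \frac{\tan^2\theta_n}{d}\to0 .
\]

\begin{lemma}\label{limit}
If $\theta_n$ and $\theta_n'$ have intensities $\lambda$ and $\lambda'$, then $mH(\theta_n)\to\lambda$. Moreover, the probabilities of $\{\Tmin>\theta_n\}$, of $\{\pi-\Tmax>\theta_n'\}$ and of their intersection tend to $e^{-\lambda}$, $e^{-\lambda'}$ and $e^{-\lambda-\lambda'}$, respectively.
\end{lemma}

\begin{proof}
The derivative of $\sin^dt/\cos t$ is $(d+\tan^2t)\sin^{d-1}t$. Integrating it from $0$ to $\theta<\pi/2$ and comparing with \eqref{H}, we get
\begin{equation}\label{cap}
H(\theta)\le2K_p\frac{\sin^d\theta}{\cos\theta}\le\Big(1+\frac{\tan^2\theta}{d}\Big)H(\theta).
\end{equation}
Thus $mH(\theta_n)\to\lambda$ and $mH(\theta_n')\to\lambda'$. Apply Lemma \ref{birthday} to the disjoint sets $[0,\theta_n]$ and $[\pi-\theta_n',\pi]$ and to their union. The values of $q$ are $H(\theta_n)$, $H(\theta_n')$ and their sum, so each error is $O(1/n)$.
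\end{proof}

\subsection{Proofs of the Results in Section \ref{fixed}}

\begin{proof}[Proof of Theorem \ref{emp1}]
This is the variance argument of CFJ. Any two of the $m$ angles are independent: if they share a point, condition on it and use \eqref{H}. So for any Borel sets $B_n$, the proportion $Z_n$ of the angles that lie in $B_n$ has variance at most $1/m$. Therefore $E\sum_n(Z_n-EZ_n)^2<\infty$, and
\begin{equation}\label{lln}
Z_n-P(\Theta_{12}\in B_n)\to0\quad\text{almost surely},
\end{equation}
whether or not $p$ depends on $n$. Now take $B_n=[0,x]$ for each rational $x\in[0,\pi]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext1}]
For $x>0$ the thresholds $\theta_n=xn^{-2/d}$ tend to zero, and so have intensity $K_px^d$. Lemma \ref{limit} gives the convergence of the marginal and joint survival functions to those of $(X,Y)$. The last assertion follows by taking the difference of the coordinates.
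\end{proof}

\subsection{Proofs of the Results in Section \ref{growing}}

\begin{proof}[Proof of Theorem \ref{emp2}]
If $\mathbf g$ is a standard normal vector in $\mathbb{R}^p$, then $\pi/2-\Theta_{12}$ has the law of $\arcsin(g_1/\|\mathbf g\|)$. Since $\|\mathbf g\|^2/p\to1$ in probability, $\sqrt{p-2}\,(\pi/2-\Theta_{12})$ converges weakly to $N(0,1)$. Apply \eqref{lln} to $B_n=\{\theta:\sqrt{p-2}\,(\pi/2-\theta)\le x\}$ for each rational $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ext2}]
Clearly $w\le d$. Also $w\to\infty$, because $1-e^{-u}\ge u/(1+u)$ for $u\ge0$ gives $1/w\le1/d+1/(4\log n)$. Fix $y\in\mathbb{R}$ and put
\[
r=(we^y)^{1/p}=1+O\Big(\frac{\log w}{d}\Big).
\]
Then $r\to1$ and $d(1-rn^{-4/d})=w+O(\log w)\sim w$. For large $n$ we may therefore define $\theta_n=\theta_n(y)\in(0,\pi/2)$ by $\sin^2\theta_n=rn^{-4/d}$, which is the equation $T_n(\theta_n)=y$. We have
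\begin{equation}\label{two}
d\cos^2\theta_n\sim w,\qquad n^2\sin^d\theta_n=r^{(p-1)/2}\sim\sqrt w\,e^{y/2}.
\end{equation}
By \eqref{K} and \eqref{two},
\[
K_pn^2\,\frac{\sin^d\theta_n}{\cos\theta_n}\sim\frac{\sqrt w\,e^{y/2}}{\sqrt{8\pi d\cos^2\theta_n}}\to\frac{e^{y/2}}{\sqrt{8\pi}},
\qquad
\frac{\tan^2\theta_n}{d}\le\frac1{d\cos^2\theta_n}\to0 .
\]
So $\theta_n(y)$ has intensity $e^{y/2}/\sqrt{8\pi}$. Let $\Theta$ be either $\Tmin$ or $\pi-\Tmax$.

(i) For $y>0$, Lemma \ref{limit} gives
\begin{equation}\label{tight}
P\big(\theta_n(-y)<\Theta\le\theta_n(y)\big)\to G(y)-G(-y),
\end{equation}
and the right side tends to one as $y\to\infty$. Since $r\to1$ and $\arcsin$ is uniformly continuous, both endpoints equal $\arcsin(n^{-2/d})+o(1)$ for each fixed $y$. This proves (i).

(ii) The event $\{T_n(\Theta)>y\}$ is $\{\theta_n<\Theta<\pi-\theta_n\}$. Since $\Tmin\le\Theta_{12}$ and $\pi-\Tmax\le\pi-\Theta_{12}$, we have $P(\Theta\ge\pi-\theta_n)\le H(\theta_n)\to0$. So this event may be replaced by $\{\Theta>\theta_n(y)\}$. As $T_n(\pi-\Tmax)=T_n(\Tmax)$, Lemma \ref{limit} yields
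\[
P\big(T_n(\Tmin)>y,\ T_n(\Tmax)>y'\big)\to(1-G(y))(1-G(y'))
\]
for all real $y$ and $y'$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{regimes}]
Let $\beta=\lim(\log n)/p\in[0,\infty]$. By Theorem \ref{ext2}(i), $\Theta\to\arcsin(e^{-2\beta})$ in probability, which is the stated limit in each case. If $\beta=\infty$, then $w/p\to1$, and (iii) follows from Theorem \ref{ext2}(ii). If $\beta<\infty$, then $u=(4\log n)/d\to4\beta$ and
\[
\frac{w}{\log n}=\frac{4(1-e^{-u})}{u}\to c=
\begin{cases}4,&\beta=0,\\ (1-e^{-4\beta})/\beta,&\beta>0.\end{cases}
\]
Hence $T_n-S_n=u-\log(w/\log n)\to4\beta-\log c$, and
\[
P(S_n(\Theta)\le y)\to G(y+4\beta-\log c)=1-\exp\Big(-\frac{e^{(y+4\beta)/2}}{\sqrt{8\pi c}}\Big).
\]
This gives (i) and (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cosine}]
Corollary \ref{regimes}(i) applies, so $S_n(\Theta)$ is tight. Put
\[
V=-2p\log\sin\Theta=4\log n-\log\log n-S_n(\Theta).
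\]
Then $V\ge0$ and $V/\sqrt p\to4\alpha$ in probability, so
\[
p\cos^2\Theta=p(1-e^{-V/p})=V-\frac{V^2}{2p}+O\Big(\frac{V^3}{p^2}\Big)=V-8\alpha^2+o_P(1).
\]
The statistic in question is thus $-S_n(\Theta)-8\alpha^2+o_P(1)$, and Corollary \ref{regimes}(i) gives its limit.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sum}]
By the mean value theorem, for some $\xi$ between $\Tmin$ and $\pi-\Tmax$,
\[
\tfrac12\big(T_n(\Tmin)-T_n(\pi-\Tmax)\big)=p\,(\Tmin+\Tmax-\pi)\cot\xi .
\]
For each fixed $y$, \eqref{two} and $\sin^2\theta_n\sim n^{-4/d}$ give $\cot^2\theta_n(y)\sim n^{4/d}-1$. By \eqref{tight} and monotonicity of the cotangent, $\cot\xi/\sqrt{n^{4/d}-1}\to1$ in probability. By Theorem \ref{ext2}(ii), the left side of the display converges weakly to $\log(E_1/E_2)$, where $E_1$ and $E_2$ are independent standard exponential variables. Finally, $P(E_1\le e^zE_2)=1/(1+e^{-z})$.
\end{proof}

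\end{document}
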